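\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\title{On deterministic auctions with interdependent values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alma and Boris bid for a mining lease. Each has surveyed the site and found it poor, fair, or rich. Good news from Alma raises her own value, but it raises Boris's value twice as much. If the lease goes to whoever values it most, she may prefer to keep the news to herself. A seller who wants honest reports must sometimes choose the wrong buyer.

How costly is this when there are many bidders and the seller cannot use lotteries? We assume $c$-single crossing: a bidder's signal moves a rival's value at most $c$ times as much as her own. With binary signals the loss is a factor of $c$. With three or more signals, the best known deterministic guarantee was $c(n-1)$, where $n$ is the number of bidders. We show that for every fixed number of signals the optimal deterministic factor is $\Theta(c)$, regardless of $n$. With three signals, $5c$ suffices. The order $\Theta(c)$ also holds for any number of identical units.
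\end{abstract}

\section{Introduction}

When one bidder's information matters to another, efficient truthful auctions rely on \emph{single crossing}: news must matter most to the bidder who holds it \citep{DM}. \citet{EFFG} allow this condition to fail by a factor of $c$ and ask how much welfare can still be guaranteed. For deterministic auctions they obtain the tight factor $c$ with binary signals, and the factor $c(n-1)$ in general.

These two bounds leave open whether a third signal can make the loss grow with the size of the market. \citet{F} shows that it cannot if the seller may randomize: with $k$ signals per bidder, a lottery over truthful auctions loses a factor of order $c^{k-1}$. We settle the deterministic question. For fixed $k$ no lottery is needed, and the loss is linear in $c$.

A small example shows where the difficulty lies.

\begin{example}\label{ex}
Alma and Boris have signals $s_1,s_2\in\{0,1,2\}$, and $c=2$. In a truthful auction, a winner who raises her report must remain a winner.

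Suppose first that their values are $s_1+2s_2$ and $2s_1+s_2$. Efficiency gives the lease to Alma at $(0,1)$ and to Boris at $(1,0)$. Both would then have to win at $(1,1)$, so a factor of $2$ must be lost. The natural remedy is to favor the bidder with the higher signal.

Now suppose that the values are $8+10s_1+2s_2$ and $20s_1+s_2$, as in Table~\ref{tab1}.
\begin{table}[h!]
\centering
\caption{Values of Alma and Boris}\label{tab1}
\begin{tabular}{c|ccc}
 & $s_2=0$ & $s_2=1$ & $s_2=2$\\ \hline
$s_1=0$ & $(8,0)$ & $(10,1)$ & $(12,2)$\\
$s_1=1$ & $(18,20)$ & $(20,21)$ & $(22,22)$\\
$s_1=2$ & $(28,40)$ & $(30,41)$ & $(32,42)$
\end{tabular}
\end{table}

Here favoring the higher signal is costly, and arbitrarily so if $8$ is replaced by a large number. Alma should win at $(0,2)$. Then she wins at $(1,2)$, and so Boris must lose at $(1,1)$. Nothing in the values or signals at $(1,1)$ reveals this. The seller has to look back at Alma's lower signal and recognize a \emph{claim} that originates there.

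Notice that the claim must survive the move from $(0,2)$ to $(1,1)$, in which Boris's signal falls and Alma's value at her signal $0$ drops from $12$ to $10$. With many rivals such losses could add up and wipe out the claim. Our auction needs to protect a claim against a fall in a rival's signal only when the claimant's own signal rises at the same time. This can happen at most $k-1$ times, so a small \emph{reserve} suffices, however many rivals there are.
\end{example}

\subsection{Overview of results and organization of the paper}

Section~\ref{model} presents the model and two ways of measuring a bidder's strength. One is her value. The other also counts the effect of her signal on other bidders, and it is the reason why our bound is linear in $c$.

Section~\ref{one} constructs the \emph{Seniority auction} for one object. It is deterministic and truthful, and with at most $k\ge2$ signals per bidder it has approximation factor
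\begin{equation}\label{alpha}
\alpha(c,k)=c\cdot\min\big\{(c+1)^{k-2},\ F_{2k-1}\big\}<c\cdot 2.62^{\,k-1}.
\end{equation}
Here $F_1=F_2=1$, $F_3=2,\dots$ are the Fibonacci numbers. No deterministic auction guarantees less than $c$, so the order in $c$ and $n$ is optimal for every fixed $k$. Table~\ref{tab2} compares the Fibonacci bound with earlier guarantees. For large $c$ it also improves on the randomized one.

\begin{table}[h!]
\centering
\caption{Guarantees under $c$-single crossing}\label{tab2}
\begin{tabular}{c|ccc}
signals & deterministic & randomized & deterministic\\
 & (Eden et al.) & (Feldman) & (this paper)\\ \hline
$3$ & $c(n-1)$ & $c^2+1$ & $5c$\\
$4$ & $c(n-1)$ & $c^3+c+1$ & $13c$\\
$5$ & $c(n-1)$ & $c^4+c^2+c+1$ & $34c$
\end{tabular}
\end{table}

Section~\ref{many} treats $m$ identical units and bidders who want one unit each. We obtain the deterministic factor $16k\,\alpha(c,k)$, which depends on neither $n$ nor $m$. Section~\ref{ext} discusses computation and segmented markets, and Section~\ref{concl} concludes. Two proofs are deferred to Appendices~\ref{appA} and~\ref{appB}.

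\subsection{Modeling choices}

\paragraph{Determinism.} A randomized guarantee is an average over the seller's coin tosses, and the realized winner may have almost no value for the object. Our guarantees concern the actual outcome at every profile of signals.

\paragraph{Information.} The seller knows the valuation functions but has no prior over signals. Apart from monotonicity and $c$-single crossing the functions are arbitrary. In particular, signals may be complements.

\paragraph{Few signals.} We have in mind many bidders with coarse information, such as ratings or test grades. Our factor is exponential in $k$. It is sublinear in $n$ when $k\le0.7\log_2 n$, and it gives no improvement for very large signal spaces.

\subsection{More relevant literature}

The model goes back to \citet{MW}. \citet{RT} characterize the implementable allocation rules by monotonicity. \citet{LMX} study the complexity of finding the best rule for given valuations.

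Our construction borrows from \citet{EFFG} the idea of favoring high signals and passing a win on to the winner's higher reports. We also use their observation that an approximately optimal bidder stays so when her signal rises. From \citet{F} we take the idea of looking for a signal level above which all bidders are much weaker. She draws that level at random in advance. We let it depend on the reports, and use claims and reserves to reconcile the choices made at different profiles. Feldman also gives a randomized $O(c\log n)$ guarantee for arbitrary finite signal spaces.

Another line of work restricts how signals interact. Under submodularity over signals, randomized auctions achieve constant factors \citep{EFFGK,AT,F}. If submodularity and $c$-single crossing both hold, the deterministic factor $c$ is attainable, even under matroid constraints \citep{F}. We do not assume submodularity.

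\section{The model}\label{model}

There are $n$ bidders. Bidder $i$ privately observes a signal $s_i\in\{0,\dots,k_i-1\}$, where $k_i\le k$ and $k\ge2$. Her value $v_i(s)\ge0$ is a known function of the profile $s=(s_1,\dots,s_n)$, nondecreasing in every coordinate.

\textit{Notation.} We write $(t,s_{-i})$ for the profile $s$ with $s_i$ replaced by $t$, and $s\wedge s'$ for the coordinatewise minimum. We put $V(s)=\max_iv_i(s)$. The maximum over an empty set is $0$.

\begin{definition}
Let $c\ge1$. The values satisfy \emph{$c$-single crossing} if, for all $i,j,s$ and $t\le s_i$,
\begin{equation}\label{sc}
v_j(s)-v_j(t,s_{-i})\le c\,\big(v_i(s)-v_i(t,s_{-i})\big).
\end{equation}
\end{definition}

We assume \eqref{sc} throughout. A deterministic auction maps reported signals to a set of winners and to payments. A bidder's utility is her value, if she wins, minus her payment.

\begin{definition}
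An auction is \emph{truthful} if, at every profile, honest reporting is optimal and gives nonnegative utility to each bidder when the others report honestly. It has \emph{factor} $\alpha$ if, at every profile, the total value of the winners is at least $1/\alpha$ of the largest feasible total.
\end{definition}

An allocation rule is \emph{monotone} if a winner remains a winner when only her signal rises. Every monotone rule can be made truthful \citep{RT}. Charge a winner $i$ the price $v_i(b,s_{-i})$, where $b$ is her lowest winning report, and charge losers nothing. Her value is at least this price when $s_i\ge b$ and at most this price otherwise, so honesty is optimal. We therefore describe allocation rules only.

The first half of Example~\ref{ex} gives the lower bound $c$ of \citet{EFFG}. Take $v_1=s_1+cs_2$ and $v_2=cs_1+s_2$. Each value is strictly increasing in its owner's signal, so truthfulness forces monotonicity. A factor below $c$ makes bidder $1$ win at $(0,1)$ and bidder $2$ win at $(1,0)$, and then both win at $(1,1)$.

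\subsection{Two measures of strength}

\begin{definition}\label{strength}
Let $\lambda,\mu,\gamma\ge1$. Nondecreasing functions $w_1,\dots,w_n$ of the profile are \emph{strengths with parameters $(\lambda,\mu,\gamma)$} if the following hold for all $i$ and $j\ne i$.
\begin{itemize}
\item[(S1)] $v_i\le w_i\le\gamma v_i$.
\item[(S2)] If $s'$ results from $s$ by lowering the signal of $j$, then $w_i(s)\le w_i(s')+\lambda w_j(s)$.
\item[(S3)] If $u$ and $u'$ result from the same profile by lowering the signals of $i$ and of $j$, respectively, then the inequalities $w_i(u)>\mu w_j(u)$ and $w_j(u')>\mu w_i(u')$ do not both hold.
\end{itemize}
\end{definition}

By (S2), a weak bidder cannot do much damage to others. By (S3), two bidders cannot each dominate the other after lowering their own signals.

Define the \emph{impact} $w_i^*$ of bidder $i$ by
\begin{equation}\label{impact}
g_i(y)=\max\Big\{v_i(y),\ \max_h\big[v_h(y)-v_h(0,y_{-i})\big]\Big\},\qquad w_i^*(s)=\max_{y\le s}g_i(y).
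\end{equation}

\begin{proposition}\label{prop:strength}
The values $v_i$ are strengths with parameters $(c,c,1)$. The impacts $w_i^*$ are strengths with parameters $(1,2,c)$.
\end{proposition}

\begin{proof}[Proof for values]
Property (S1) is trivial, and (S2) follows from \eqref{sc} and nonnegativity. For (S3), let $y=u\wedge u'$. Then $u$ results from $y$ by raising the signal of $j$, and $u'$ by raising that of $i$. By \eqref{sc},
\[
cv_j(u)-v_i(u)\ge cv_j(y)-v_i(y),\qquad cv_i(u')-v_j(u')\ge cv_i(y)-v_j(y).
\]
The right-hand sides have a nonnegative sum, so the left-hand sides are not both negative.

\smallskip\noindent\textit{Proof for impacts.}
The functions $w_i^*$ are nondecreasing by construction. By \eqref{sc} we have $v_i\le g_i\le cv_i$, which gives (S1).

Let $y'$ result from $y$ by lowering the signal of $j$. Then, for every $h$,
\[
v_h(y)-v_h(y')\le v_h(y)-v_h(0,y_{-j})\le g_j(y),
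\]
while $v_h(0,y'_{-i})\le v_h(0,y_{-i})$. Hence
\begin{equation}\label{g}
g_i(y)\le g_i(y')+g_j(y).
\end{equation}
To obtain (S2), apply \eqref{g} to a profile $y\le s$ that attains $w_i^*(s)$ and to $y'=y\wedge s'$.

For (S3), we use (S2) and monotonicity:
\[
w_i^*(u)\le w_i^*(u\wedge u')+w_j^*(u)\le w_i^*(u')+w_j^*(u).
\]
Symmetrically, $w_j^*(u')\le w_j^*(u)+w_i^*(u')$. The sum of these two bounds contradicts the sum of the two strict inequalities in (S3) with $\mu=2$.
\end{proof}

The parameters $\lambda$ and $\mu$ will compound across signal levels, whereas $\gamma$ is paid only once. Passing from values to impacts moves $c$ out of the parameters that compound.

\section{One object: The Seniority auction}\label{one}

Fix one of the two systems of strengths in Proposition~\ref{prop:strength} and denote it by $w$. Define weights $a_0\ge\dots\ge a_{k-1}$ by
\begin{equation}\label{weights}
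a_{k-1}=1,\qquad a_t=\mu a_{t+1}+\lambda\sum_{l=t+2}^{k-1}a_l\quad(0\le t\le k-2),
\end{equation}
and put $\alpha=\gamma a_0$. For values, induction gives $a_t=c(c+1)^{k-2-t}$ for $t\le k-2$. For impacts it gives $a_t=F_{2(k-t)-1}$, by the identity $F_1+F_3+\dots+F_{2r-1}=F_{2r}$. The two choices therefore yield the two terms of \eqref{alpha}, and $\alpha\ge c$ in both cases.

\subsection{Claims and reserves}

The greatest strength at signal $l$ or above is
\[
\Phi_l(u)=\max\{w_j(u):u_j\ge l\}.
\]
It is nondecreasing in $u$ and vanishes for $l\ge k$.

\begin{definition}\label{claim}
Let $t\le s_i$ and $u=(t,s_{-i})$. The \emph{balance} of bidder $i$ is
\[
B_i(s,t)=w_i(u)-\lambda\sum_{l\ge s_i+2}\Phi_l(u).
\]
She has a \emph{claim with origin $t$} at $s$ if
\begin{align}
B_i(s,t)&>\mu\,\Phi_{t+1}(u),\label{c1}\\
a_0B_i(s,t)&\ge V(u).\label{c2}
\end{align}
\end{definition}

The amount subtracted in the balance is the reserve. It is evaluated at the origin, but its number of terms depends on the current signal $s_i$. Each step up in $s_i$ releases one term.

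We need four properties of claims. First, a claimant is a good choice, and remains one at higher signals.

\begin{lemma}\label{quality}
If $i$ has a claim at $(a,z_{-i})$ for some $a\le z_i$, then $V(z)\le\alpha v_i(z)$.
\end{lemma}

\begin{proof}
Let $t$ be the origin and $u=(t,z_{-i})$. By \eqref{c2} and (S1), $V(u)\le a_0w_i(u)\le\alpha v_i(u)$. By \eqref{sc} and $\alpha\ge c$,
\[
V(z)\le V(u)+c\big(v_i(z)-v_i(u)\big)\le\alpha v_i(z).\qedhere
\]
\end{proof}

Second, claims exist.

\begin{lemma}\label{exist}
If $V(s)>0$, some bidder has a claim at $s$.
\end{lemma}

\begin{proof}
Let $\rho=\max_{0\le l<k}\Phi_l(s)/a_l$, and let $t$ be the largest maximizer. By (S1), $a_0\rho\ge\Phi_0(s)\ge V(s)>0$. For $t<l<k$ we have $\Phi_l(s)<\rho a_l\le\Phi_t(s)$. So $\Phi_t(s)$ is attained by a bidder $i$ with $s_i=t$. We check that she has a claim with origin $t$, for which $u=s$.

If $t=k-1$, then $B_i(s,t)=\rho>0=\Phi_k(s)$. Otherwise, by \eqref{weights},
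\[
B_i(s,t)\ge\rho\Big(a_t-\lambda\sum_{l=t+2}^{k-1}a_l\Big)=\rho\mu a_{t+1}>\mu\Phi_{t+1}(s).
\]
This proves \eqref{c1}. In both cases $B_i(s,t)\ge\rho$, which gives \eqref{c2}.
\end{proof}

Third, the reserve protects a claim when the claimant moves up and one rival who was above her moves down.

\begin{lemma}\label{persist}
Let $i\ne j$, $a<z_i<z_j$, and $b<z_j$. If $i$ has a claim with origin $t$ at $(a,z_{-i})$, then she has a claim with origin $t$ at $(b,z_{-j})$.
\end{lemma}

\begin{proof}
Let $u=(t,z_{-i})$, and let $y$ result from $u$ by lowering the signal of $j$ to $b$. Since $u_j=z_j\ge a+2$, property (S2) gives
\[
w_i(y)\ge w_i(u)-\lambda w_j(u)\ge w_i(u)-\lambda\Phi_{a+2}(u).
\]
At $(b,z_{-j})$ the signal of $i$ is $z_i\ge a+1$, so her reserve there is at most $\lambda\sum_{l\ge a+3}\Phi_l(u)$. Thus her balance has not decreased. The right-hand sides of \eqref{c1} and \eqref{c2} have not increased, because $y\le u$.
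\end{proof}

Fourth, two claimants cannot each rise above the other's origin.

\begin{lemma}\label{exclude}
Let $i\ne j$, $a<z_i$, and $b<z_j$. Suppose that $i$ has a claim with origin $t$ at $(a,z_{-i})$ and $j$ has a claim with origin $t'$ at $(b,z_{-j})$. Then $z_j\le t$ or $z_i\le t'$.
\end{lemma}

\begin{proof}
Let $u=(t,z_{-i})$ and $u'=(t',z_{-j})$. If $z_j>t$, then \eqref{c1} gives $w_i(u)>\mu w_j(u)$. If $z_i>t'$, it gives $w_j(u')>\mu w_i(u')$. By (S3) these cannot both hold.
\end{proof}

\subsection{The auction and its guarantee}

\begin{definition}\label{auction}
The \emph{nominee} at a profile is the bidder who has the claim with the lowest origin, with ties broken by index. If there are no claims, there is no nominee. Bidder $i$ is an \emph{heir} at $z$ if she is the nominee at $(a,z_{-i})$ for some $a<z_i$.

The \emph{Seniority auction} gives the object to the heir if there is one, and otherwise to the nominee. If there is neither, the object is not sold.
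\end{definition}

The nominee at $z$ may differ from the heir, in which case she is passed over. So we only need to rule out two heirs. This is why Lemma~\ref{persist} may assume that the claimant's signal rises strictly.

\begin{proposition}\label{unique}
There is at most one heir at every profile.
\end{proposition}

\begin{proof}
Suppose that $i\ne j$ are the nominees at $(a,z_{-i})$ and $(b,z_{-j})$, where $a<z_i$ and $b<z_j$. Let $t\le a$ and $t'\le b$ be the lowest origins of their claims at these profiles. By symmetry, assume $t\le t'$.

Since $z_j>b\ge t'\ge t$, Lemma~\ref{exclude} gives $z_i\le t'$. Therefore
\begin{equation}\label{chain}
t\le a<z_i\le t'\le b<z_j.
\end{equation}
By Lemma~\ref{persist}, bidder $i$ has a claim with origin $t<t'$ at $(b,z_{-j})$. So $j$ is not the nominee there, a contradiction.
\end{proof}

\begin{theorem}[for one object]\label{th1}
Assume $c$-single crossing and at most $k$ signals per bidder. For any number of bidders, the Seniority auction with the better of the two systems of strengths is deterministic, truthful, and has factor $\alpha(c,k)$.
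\end{theorem}

\begin{proof}
The rule is well defined by Proposition~\ref{unique}. If $i$ wins at $z$, she is the nominee at $(a,z_{-i})$ for some $a\le z_i$. At every higher signal of her own she is therefore the heir, and she wins. So the rule is monotone.

If $V(z)>0$, the object is sold by Lemma~\ref{exist}, and the winner's value is at least $V(z)/\alpha$ by Lemma~\ref{quality}. If $V(z)=0$, there is nothing to prove.
\end{proof}

\begin{example}[Table~\ref{tab1} continued]
Use values as strengths, so that $\lambda=\mu=2$ and $a_0=6$. At $(0,2)$ Alma has a claim with origin $0$ and balance $12-4=8$. At $(1,1)$ her strength at the origin has fallen to $10$, but the reserve has been released and her balance is $10$. Boris also has a claim at $(1,1)$, but only with origin $1$. Alma's claim is senior, so he is not nominated.
\end{example}

\section{Many units: Auctions in batches}\label{many}

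Now up to $m$ bidders may win. Let $V_r(s)$ be the $r$-th largest value at $s$, with $V_r(s)=0$ for $r>n$. The optimal welfare is $V_1(s)+\dots+V_m(s)$.

We select winners in batches, and allow each claimant to disregard a few strong rivals. Fix a batch size $q\ge2$, and set
\[
r_l=(k-l)(q-1)+1\qquad(0\le l\le k).
\]

\begin{definition}
A \emph{$q$-claim} is defined as in Definition~\ref{claim}, with two changes. For $l<k$, the quantity $\Phi_l(u)$ is now the $r_l$-th largest strength among the bidders with $u_j\ge l$, and is $0$ if there are fewer than $r_l$ such bidders. In \eqref{c2}, $V(u)$ is replaced by $V_{r_0}(u)$.

The \emph{$q$-nominees} are the first $q$ claimants, ranked by lowest origin and then by index, or all claimants if there are fewer. The \emph{$q$-batch} at $z$ consists of all bidders $i$ who are $q$-nominees at $(a,z_{-i})$ for some $a\le z_i$.
\end{definition}

Membership in a batch is monotone by construction. The next result is proved in Appendix~\ref{appA}.

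\begin{proposition}\label{batch}
The $q$-batch at $z$ has at most $4kq$ members. If $V_{kq}(z)>0$, at least $q$ of them have value at least $V_{kq}(z)/\alpha$.
\end{proposition}

\begin{theorem}[for many units]\label{th2}
Assume $c$-single crossing and at most $k$ signals per bidder. For any numbers of bidders and identical units, there is a deterministic truthful auction with factor $16k\,\alpha(c,k)$.
\end{theorem}

\begin{proof}
Let $R\ge0$ be the largest integer with $1+4k(2^{R+1}-2)\le m$. Give one unit to each bidder who wins the Seniority auction or belongs to the $2^p$-batch for some $p\in\{1,\dots,R\}$. This rule is monotone, as a union of monotone rules. It is feasible by Proposition~\ref{batch}. The maximality of $R$ gives $m\le 8k\,2^{R+1}$.

Fix a profile. Let $y_1\ge y_2\ge\dots$ be the winners' values, followed by zeros. Then $V_k\le V_1\le\alpha y_1$, and $V_{k2^p}\le\alpha y_{2^p}$ for $1\le p\le R$. Since $V_r$ is nonincreasing in $r$,
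\begin{align*}
\sum_{r=1}^mV_r&\le8\sum_{r=1}^{k2^{R+1}}V_r\le8k\Big(V_1+\sum_{p=0}^R2^pV_{k2^p}\Big)\\
&\le16k\alpha\Big(y_1+\sum_{p=1}^R2^{p-1}y_{2^p}\Big)\le16k\alpha\sum_ry_r.\qedhere
\end{align*}
\end{proof}

\section{Extensions}\label{ext}

\subsection*{Computation}

To run the Seniority auction at $z$, it is enough to find the nominees at $z$ and at the fewer than $nk$ profiles obtained by lowering one signal. The price requires at most $k$ such runs. With values as strengths, the auction thus needs a number of value queries and arithmetic operations polynomial in $n$ and $k$.

Impacts involve a maximum over all lower profiles, of which there can be exponentially many. Appendix~\ref{appB} shows that it suffices to lower at most $k^2$ signals.

\begin{proposition}\label{fast}
The factor $cF_{2k-1}$ for one object is attained by a deterministic truthful auction that uses $(nk)^{O(k^2)}$ value queries and arithmetic operations.
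\end{proposition}

\subsection*{Segmented markets}

Suppose that the bidders are divided into groups, each with its own supply of units, while signals may affect values across groups. Apply Theorem~\ref{th2} within each group, treating the reports of the other groups as constants. Each bidder's allocation is monotone in her own signal, and summing over groups gives the same factor $16k\,\alpha(c,k)$.

\section{Conclusion}\label{concl}

Under approximate single crossing and with a fixed number of signals, the cost of truthfulness does not grow with the market, even for a seller who cannot randomize. The optimal factor is $\Theta(c)$, for one object and for many identical units.

We have not determined the optimal dependence on the number of signals. For three signals the best deterministic factor lies between $c$ and $\min\{c(c+1),5c\}$. For larger $k$ we do not know whether the exponential term in \eqref{alpha} can be replaced by a polynomial. It would also be interesting to extend Theorem~\ref{th2} to general matroids.

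\begin{thebibliography}{9}
\bibitem[Amer and Talgam-Cohen(2021)]{AT}
Amer A, Talgam-Cohen I (2021) Auctions with interdependence and SOS: Improved approximation. arXiv:2107.08806.

\bibitem[Dasgupta and Maskin(2000)]{DM}
Dasgupta P, Maskin E (2000) Efficient auctions. \emph{Quarterly Journal of Economics} 115(2):341--388.

\bibitem[Eden et~al.(2018)]{EFFG}
Eden A, Feldman M, Fiat A, Goldner K (2018) Interdependent values without single-crossing. \emph{Proceedings of the ACM Conference on Economics and Computation}.

\bibitem[Eden et~al.(2019)]{EFFGK}
Eden A, Feldman M, Fiat A, Goldner K, Karlin AR (2019) Combinatorial auctions with interdependent valuations: SOS to the rescue. arXiv:1903.08384.

\bibitem[Feldman(2026)]{F}
Feldman M (2026) When your signal matters to a rival: Truthful auctions with interdependent values. arXiv:2612.01633.

\bibitem[Loiseau et~al.(2026)]{LMX}
Loiseau P, Mauras S, Xu M (2026) Complexity of auctions with interdependence. arXiv:2603.18668.

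\bibitem[Milgrom and Weber(1982)]{MW}
Milgrom PR, Weber RJ (1982) A theory of auctions and competitive bidding. \emph{Econometrica} 50(5):1089--1122.

\bibitem[Roughgarden and Talgam-Cohen(2016)]{RT}
Roughgarden T, Talgam-Cohen I (2016) Optimal and robust mechanism design with interdependent values. \emph{ACM Transactions on Economics and Computation} 4(3).
\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{many}}\label{appA}

\subsection{Proof of Proposition~\ref{batch}}

Throughout, $\Phi_l$ is the order statistic defined in Section~\ref{many}. It is nondecreasing in the profile, since raising signals increases the strengths and enlarges the set of bidders with signal at least $l$. At most $r_l-1$ of these bidders have strength above $\Phi_l$.

\medskip\noindent\textit{Step 1: The batch contains $q$ valuable bidders.}
Suppose that $V_{kq}(z)>0$. Since $r_0\le kq$, we have $\Phi_0(z)\ge V_{r_0}(z)\ge V_{kq}(z)>0$. Choose $\rho$ and $t$ as in the proof of Lemma~\ref{exist}, so that $\Phi_t(z)>\Phi_{t+1}(z)$.

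At least $r_t$ bidders have signal at least $t$ and strength at least $\Phi_t(z)=\rho a_t$. At most $r_{t+1}-1$ of them have signal above $t$. So at least $r_t-r_{t+1}+1=q$ of them have signal exactly $t$. The computation in Lemma~\ref{exist} gives each of these a $q$-claim. Hence there are $q$ nominees at $z$, and they belong to the batch.

Let $i$ be a nominee, and let $u$ be the profile $z$ with her signal lowered to her origin. Then $V_{r_0}(u)\le\alpha v_i(u)$. From $u$ to $z$ every value rises by at most $c(v_i(z)-v_i(u))$, and hence so does $V_{r_0}$. Since $\alpha\ge c$, we get $V_{kq}(z)\le V_{r_0}(z)\le\alpha v_i(z)$.

\medskip\noindent\textit{Step 2: The batch is small.}
Let $I$ be the set of bidders $i$ who are $q$-nominees at some profile $d^i=(b_i,z_{-i})$ with $b_i<z_i$. Fix one such profile for each $i\in I$. Let $t_i$ be her lowest origin there, and put $u^i=(t_i,z_{-i})$.

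Let $X_i$ be the set of rivals that her claim disregards, namely those $j\ne i$ such that
\[
z_j\ge l\quad\text{and}\quad w_j(u^i)>\Phi_l(u^i)\qquad\text{for some }l\in\{t_i+1,\ b_i+2\}.
\]
Then $|X_i|\le2(k-1)(q-1)$. Let $Y_i$ be the set of bidders who have a $q$-claim at $d^i$ with origin below $t_i$. Since $i$ is nominated at $d^i$, we have $|Y_i|\le q-1$.

Take distinct $i,j\in I$ with $t_i\le t_j$, and suppose that $j\notin X_i$ and $i\notin X_j$. We show that $i\in Y_j$.

Since $z_j>t_j\ge t_i$ and $j\notin X_i$, condition \eqref{c1} gives $w_i(u^i)>\mu w_j(u^i)$. If $z_i>t_j$, then likewise $w_j(u^j)>\mu w_i(u^j)$, contrary to (S3). So, as in \eqref{chain},
\[
t_i\le b_i<z_i\le t_j\le b_j<z_j.
\]
In particular $z_j\ge b_i+2$, and $j\notin X_i$ gives $w_j(u^i)\le\Phi_{b_i+2}(u^i)$. The proof of Lemma~\ref{persist} uses only this inequality, (S2), and the monotonicity of the $\Phi_l$ and of the right-hand side of \eqref{c2}. Therefore $i$ has a $q$-claim with origin $t_i<t_j$ at $d^j$, that is, $i\in Y_j$.

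We have shown that in every pair of members of $I$, one lies in the set $X\cup Y$ of the other. Counting pairs,
\[
\binom{|I|}{2}\le|I|\,(2k-1)(q-1),\qquad\text{so}\qquad |I|\le(4k-2)(q-1)+1.
\]
The batch consists of $I$ and at most $q$ nominees at $z$. Its size is therefore at most $4kq$. \qed

\section{Proofs for Section~\ref{ext}}\label{appB}

\subsection{Proof of Proposition~\ref{fast}}

For an integer $d\ge0$, called the \emph{depth}, let $w_i^d(s)$ be the maximum of $g_i(y)$ over the profiles $y\le s$ that differ from $s$ in at most $d$ coordinates. It is nondecreasing in $d$, and $v_i\le w_i^d\le cv_i$. If $s'$ results from $s$ by lowering the signal of $j$, then for all $h$ and all $i\ne j$,
\begin{align}
w_h^d(s')&\le w_h^{d+1}(s),\label{e1}\\
w_i^d(s)&\le w_i^d(s')+w_j^d(s).\label{e2}
\end{align}
Inequality \eqref{e1} is immediate. Inequality \eqref{e2} follows from \eqref{g} as before, because $y\wedge s'$ differs from $s'$ only in coordinates where $y$ differs from $s$.

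Take $(\lambda,\mu,\gamma)=(1,2,c)$ and modify Definition~\ref{claim} as follows. When testing a claim of $i$ with origin $t$ at $s$, use the number $w_i^{kt}(u)$ as her own strength. For each rival $j$ with $s_j>t$, use the number $w_j^{ks_j-s_i}(u)$. No other strengths enter the test. Since $s_i\le k-1$,
\begin{equation}\label{depth}
ks_j-s_i\ge kl+1\qquad\text{whenever }l<s_j.
\end{equation}
Proposition~\ref{unique} and Theorem~\ref{th1} use only Lemmas~\ref{quality}--\ref{exclude}, so it suffices to check these.

\medskip\noindent\textit{Lemma~\ref{quality}.} The proof is unchanged, as $w_i^{kt}\le cv_i$.

\medskip\noindent\textit{Lemma~\ref{exist}.} Run the proof with the numbers $w_j^{ks_j}(s)$ in place of the strengths. It selects a bidder $i$ with $s_i=t$. The modified test uses the same number for her and weakly smaller numbers for her rivals. So she has a claim.

\medskip\noindent\textit{Lemma~\ref{persist}.} In passing from the test at $(a,z_{-i})$ to the test at $(b,z_{-j})$, one coordinate of $u$ is lowered, and the depth of every remaining rival falls by at least one. By \eqref{e1}, no rival's number increases. By \eqref{e2}, the claimant's number falls by at most $w_j^{kt}(u)$. By \eqref{depth}, this is at most the number of $j$ in the first test, and hence at most the released term $\Phi_{a+2}$. The rest of the proof is unchanged.

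\medskip\noindent\textit{Lemma~\ref{exclude}.} Suppose that $z_j>t$ and $z_i>t'$. Then both $z_i$ and $z_j$ exceed $\max\{t,t'\}$. Let $x$ be the number of $j$ in the test of $i$, and let $x'$ be the number of $i$ in the test of $j$. By \eqref{depth}, both are computed at depth at least $k\max\{t,t'\}+1$. By \eqref{e2} and \eqref{e1},
\[
w_i^{kt}(u)\le w_i^{kt}(u\wedge u')+w_j^{kt}(u)\le x'+x.
\]
Symmetrically, $w_j^{kt'}(u')\le x+x'$. But the two claims require $w_i^{kt}(u)>2x$ and $w_j^{kt'}(u')>2x'$, a contradiction.

\medskip
All depths are below $k^2$. Each number is thus a maximum over at most $(nk+1)^{k^2}$ profiles, and each profile takes $2n$ value queries. The auction and its price need polynomially many such numbers. \qed

\end{document}
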